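# Non-lattice ground states and the failure of universal optimality in low dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in dimensions 5, 7, and 9, no lattice is a ground state of the Gaussian core model at any sufficiently high or sufficiently low density. In dimension 9 at low density, every lattice has at least 1.8 times the energy of an explicit periodic configuration. We also prove that no configuration in $\mathbb R^3$, periodic or not, is universally optimal.

**Contents**

1. Introduction
2. Lattices, theta series, and Poisson summation
3. Principal theorems
4. Three dimensions

Appendix A. Technicalities about density

References

## 1. Introduction

Is the best way to arrange points in $\mathbb R^n$ always a lattice? For sphere packing the answer is expected to be no, and Cohn and Elkies [CE] suggest that lattices may lose in every sufficiently high dimension. However, we know of no dimension in which this has been proved.

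We have not been able to settle that question, and this paper changes no bound on packing density. Our results are much more modest. We answer the corresponding question for Gaussian energy, which has sphere packing as a limiting case. The arguments are short, and they rest on deep classification theorems due to others.

A *configuration of density* 1 is a discrete, closed set $C\subset\mathbb R^n$ such that $|C\cap B_R|\sim\operatorname{vol}B_R$, where $B_R$ is the ball of radius $R$ about the origin. For $\alpha>0$, its *energy* is
$$
E_\alpha(C)=\limsup_{R\to\infty}\frac1{|C\cap B_R|}\sum_{\substack{x,y\in C\cap B_R\\ x\ne y}}e^{-\pi\alpha|x-y|^2}.
$$
Minimizing $E_\alpha$ is the ground state problem for the Gaussian core model [St]. By rescaling, large $\alpha$ corresponds to low density and small $\alpha$ to high density. We write $L_n(\alpha)$ for the infimum of $E_\alpha$ over all lattices of covolume 1.

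A configuration is *universally optimal* if it minimizes energy for every completely monotonic function of squared distance [CK], and thus in particular for every Gaussian. Descendants of the linear programming bound of [CE] show that there are universally optimal lattices in dimension 1 [CK], dimensions 8 and 24 [CKMRV], and dimension 2 [O].

Other dimensions appear to behave differently. Cohn, Kumar, and Schürmann [CKS] found periodic configurations that improve on the natural candidate lattices in dimensions 5 and 7, and their computations also single out $D_9^+$ in dimension 9. These configurations are among the tight packings of Conway and Sloane [CS]. Both the competitors used below and the duality formula for them are taken from [CKS]. Our contribution is the comparison with *all* lattices.

**Theorem 1.1.** *Let $n\in\{5,7,9\}$. For all sufficiently large $\alpha$ and all sufficiently small $\alpha>0$, there is a configuration of density $1$, consisting of two translates of a lattice, whose energy is strictly less than $L_n(\alpha)$.*

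Theorem 3.4 gives the size of the advantage. Dimension 9 depends on the recent solution of the lattice packing problem by Dutour Sikirić and van Woerden [DvW]. The principle that the best lattices for steep potentials approach the densest lattices goes back to Ryshkov [R]; see also [SS].

In three dimensions, the face-centered cubic lattice beats the body-centered cubic lattice for large $\alpha$ and loses to it for small $\alpha$ [St]. For this reason it has long been expected that $\mathbb R^3$ has no universal optimum. To prove that, one must exclude an arbitrary configuration that does at least as well as both lattices.

**Theorem 1.2.** *There is an $\alpha_1>0$ with the following property. If $C\subset\mathbb R^3$ has density $1$ and $E_\alpha(C)\le E_\alpha(\mathrm{fcc})$ for arbitrarily large $\alpha$, then $E_\alpha(C)>E_\alpha(\mathrm{bcc})$ whenever $0<\alpha<\alpha_1$. In particular, no configuration in $\mathbb R^3$ is universally optimal.*

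Here fcc and bcc are scaled to have covolume 1. The proof uses the equality case of the Kepler conjecture [H1].

## 2. Lattices, theta series, and Poisson summation

The *norm* of a vector is its squared length. Recall that $D_n$ consists of the vectors in $\mathbb Z^n$ with even coordinate sum, and let
$$
\Lambda_9=D_9\cup\bigl(D_9+(\tfrac12,\dots,\tfrac12,0)\bigr).
$$
The lattices $D_5$, $E_7$, and $\Lambda_9$ have minimal norm 2 and covolumes $2$, $\sqrt2$, and $1$, respectively.

**Theorem 2.1** ([KZ] for $n=5$; [B], [Ve] for $n=7$; [DvW] for $n=9$). *Up to similarity, the unique densest lattice packings in dimensions $5$, $7$, and $9$ are $D_5$, $E_7$, and $\Lambda_9$.*

Let $\Lambda$ be a densest lattice and $S$ its set of minimal vectors. By Voronoi's theorem [Vo], $\Lambda$ is perfect and eutactic. In other words, the matrices $xx^{t}$ with $x\in S$ span the symmetric matrices, and the identity is a linear combination of them with strictly positive coefficients. Let $\mathcal T$ be the space of symmetric matrices of trace zero, with the operator norm.

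**Lemma 2.2.** *There is a $c>0$ such that $\min_{x\in S}\langle Tx,x\rangle\le-c\|T\|$ for all $T\in\mathcal T$.*

*Proof.* By eutaxy, some strictly positive combination of the numbers $\langle Tx,x\rangle$ equals $\operatorname{tr}T=0$. If none of these numbers is negative, then they all vanish, and perfection implies that $T=0$. The lemma follows by compactness of the unit sphere in $\mathcal T$. ∎

For a lattice $M$ of covolume 1, Poisson summation gives $1+E_\alpha(M)=\alpha^{-n/2}(1+E_{1/\alpha}(M^*))$. Hence
$$
1+L_n(\alpha)=\alpha^{-n/2}\bigl(1+L_n(1/\alpha)\bigr). \tag{2.1}
$$

Our competitors obey the same law. Let $D_n^+=D_n\cup(D_n+(\frac12,\dots,\frac12))$, and for $t>0$ let $D_n^+(t)$ be obtained by multiplying the last coordinate by $t$. It has one point per volume $t$, so $P_n(t)=t^{-1/n}D_n^+(t)$ has density 1.

**Proposition 2.3** ([CKS]). *For all $\alpha,t>0$,*
$$
1+E_\alpha(P_n(t))=\alpha^{-n/2}\bigl(1+E_{1/\alpha}(P_n(1/t))\bigr).
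$$

*Proof.* With all sums taken over $k\in\mathbb Z$, set
$$
\theta_2(\beta)=\sum e^{-\pi\beta(k+1/2)^2},\qquad
\theta_3(\beta)=\sum e^{-\pi\beta k^2},\qquad
\theta_4(\beta)=\sum(-1)^ke^{-\pi\beta k^2}.
$$
The set $(\mathbb Z+\frac12)^n$ consists of two cosets of $D_n$, which are interchanged by negating one coordinate. Thus, for every $x\in D_n^+(t)$,
$$
\Theta_t(\beta):=\sum_{y\in D_n^+(t)}e^{-\pi\beta|x-y|^2}
=\frac12\sum_{j=2}^4\theta_j(\beta)^{n-1}\theta_j(t^2\beta).
$$
One-dimensional Poisson summation says that $\theta_3(\beta)=\beta^{-1/2}\theta_3(1/\beta)$ and $\theta_2(\beta)=\beta^{-1/2}\theta_4(1/\beta)$. It follows that $\Theta_t(\beta)=\beta^{-n/2}t^{-1}\Theta_{1/t}(1/\beta)$. Now take $\beta=\alpha t^{-2/n}$. ∎

## 3. Principal theorems

In the next three statements, $\Lambda$ is a densest lattice of covolume 1, assumed to be unique up to isometry. We write $\gamma$ for its minimal norm and set $q=e^{-\pi\alpha\gamma}$. Constants may depend on $\Lambda$, but not on $\alpha$.

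**Lemma 3.1.** *For each $K>1$ there is a $K'$ such that, for all sufficiently large $\alpha$, every lattice $M$ of covolume $1$ with $E_\alpha(M)\le Kq$ is isometric to $e^{T/2}\Lambda$ for some $T\in\mathcal T$ with $\|T\|\le K'/\alpha$.*

*Proof.* If $m$ is the minimal norm of $M$, then $e^{-\pi\alpha m}\le Kq$, so
$$
m\ge\gamma-\frac{\log K}{\pi\alpha}. \tag{3.1}
$$
By Mahler's compactness theorem, the lattices of covolume 1 and minimal norm at least $\gamma/2$ form a compact set. The minimal norm is continuous on this set and attains its maximum only at isometric copies of $\Lambda$. Therefore (3.1) forces $M$ to approach those copies as $\alpha\to\infty$, uniformly in $M$.

By polar decomposition, $M$ is then isometric to $e^{T/2}\Lambda$ with $T$ symmetric and $\|T\|=o(1)$. The trace of $T$ vanishes because the covolumes agree. Lemma 2.2 gives
$$
m\le\min_{x\in S}\langle e^Tx,x\rangle\le\gamma-c\|T\|+O(\|T\|^2)\le\gamma-\frac c2\|T\|,
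$$
and comparison with (3.1) completes the proof. ∎

The lattice $\Lambda$ has energy asymptotic to $|S|q$, but a deformation of size $1/\alpha$ may lower the coefficient. The correct coefficient is
$$
\kappa(\Lambda)=\min_{T\in\mathcal T}\sum_{x\in S}e^{-\langle Tx,x\rangle}.
$$
The minimum exists by Lemma 2.2, and it does not change when $\Lambda$ is rescaled.

**Proposition 3.2.** *As $\alpha\to\infty$, we have $L_n(\alpha)=(\kappa(\Lambda)+o(1))\,q$.*

*Proof.* Suppose $T\in\mathcal T$ and $\|T\|=O(1/\alpha)$. For $x\in S$,
$$
\pi\alpha\langle e^Tx,x\rangle=\pi\alpha\gamma+\langle\pi\alpha Tx,x\rangle+O(1/\alpha).
$$
The other nonzero vectors contribute $o(q)$ to the energy of $e^{T/2}\Lambda$, because $\langle e^Tx,x\rangle\ge e^{-\|T\|}|x|^2$ and their norms are bounded away from $\gamma$. Thus,
$$
E_\alpha(e^{T/2}\Lambda)=q\Bigl(\sum_{x\in S}e^{-\langle\pi\alpha Tx,x\rangle}+o(1)\Bigr),
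$$
uniformly when $\alpha\|T\|$ is bounded. Taking $\pi\alpha T$ to be a minimizer in the definition of $\kappa(\Lambda)$ gives the upper bound. Lemma 3.1 with $K=2\kappa(\Lambda)$ then gives the lower bound. ∎

In five dimensions the leading terms will tie, so we need an exact statement.

**Proposition 3.3.** *If $\operatorname{Aut}(\Lambda)$ acts irreducibly on $\mathbb R^n$, then $L_n(\alpha)=E_\alpha(\Lambda)$ for all sufficiently large $\alpha$.*

*Proof.* By Lemma 3.1, it suffices to compare $\Lambda$ with $e^{T/2}\Lambda$ when $\|T\|\le K'/\alpha$. For $x\in\Lambda$, let
$$
u_x=\pi\alpha\bigl(\langle e^Tx,x\rangle-|x|^2\bigr).
$$
Let $S_k$ be the set of vectors of norm $k$. Irreducibility implies that $\sum_{x\in S_k}xx^t$ is a scalar matrix, so
$$
\sum_{x\in S_k}u_x=\pi\alpha k|S_k|\Bigl(\frac{\operatorname{tr}e^T}n-1\Bigr)=O\bigl(\alpha k|S_k|\,\|T\|^2\bigr).
$$
We have $e^{-u_x}\ge1-u_x$ for every $x$. For $x\in S$ the numbers $u_x$ are bounded, so there we have the stronger inequality $e^{-u_x}\ge1-u_x+c_1u_x^2$ for some $c_1>0$. Lemma 2.2 shows that $\sum_{x\in S}u_x^2\ge c_2\alpha^2\|T\|^2$ for some $c_2>0$. Finally, $\sum_kk|S_k|e^{-\pi\alpha k}=O(q)$. Summing over the shells gives
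$$
E_\alpha(e^{T/2}\Lambda)-E_\alpha(\Lambda)\ge q\,\|T\|^2\bigl(c_1c_2\alpha^2-O(\alpha)\bigr),
$$
which is nonnegative for large $\alpha$. ∎

**Theorem 3.4.** *Let $q=e^{-\pi\alpha\gamma_n}$, where $\gamma_n$ is Hermite's constant. As $\alpha\to\infty$, the following asymptotic formulas hold:*

| $n$ | $t$ | $L_n(\alpha)$ | $E_\alpha(P_n(t))$ |
|---|---|---|---|
| 5 | $2$ | $40q+90q^2+o(q^2)$ | $40q+88q^2+o(q^2)$ |
| 7 | $\sqrt2$ | $126q+o(q)$ | $124q+o(q)$ |
| 9 | $1$ | $144\,(15/7)^{7/9}q+o(q)$ | $144q+o(q)$ |

Note that $(15/7)^{7/9}>1.8$.

*Proof.* In each case $D_n^+(t)$ has the same volume per point as the lattice in Theorem 2.1. We may therefore count vectors before rescaling, with a vector of norm $2k$ contributing $q^k$. As in Proposition 2.3, the count is the same at every point, and exactly half of the half-integer vectors of each length occur.

Suppose $n=5$. The lattice $D_5$ has 40 vectors of norm 2 and 90 of norm 4. Its Weyl group is irreducible, so Proposition 3.3 applies. In $D_5^+(2)$, the vectors coming from $D_5$ have norm at least 5 unless their last coordinate vanishes. Those with last coordinate zero form $D_4$, which has 24 vectors of norm 2 and 24 of norm 4. The set $(\mathbb Z+\frac12)^4$ contains 16 vectors of norm 1 and 64 of norm 3, and all its other vectors have norm at least 5. Appending $\pm1$ and keeping half of the results gives 16 further vectors of norm 2 and 64 of norm 4. The totals are 40 and 88.

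Suppose $n=7$. The lattice $E_7$ has 126 roots and an irreducible Weyl group, so Proposition 3.3 applies again. The vectors of norm at most 2 in $D_7^+(\sqrt2)\setminus\{0\}$ are the 60 roots of $D_6$ and half of the 128 vectors $(\pm\frac12,\dots,\pm\frac12,\pm\frac1{\sqrt2})$. The total is 124.

Suppose $n=9$. The minimal vectors of $D_9^+$ are the 144 roots of $D_9$, because its half-integer vectors have norm at least $9/4$. It remains to compute $\kappa(\Lambda_9)$. The minimal vectors of $\Lambda_9$ are the 240 roots of $E_8$ in the first eight coordinates and the 32 vectors $\pm e_i\pm e_9$ with $i\le8$. Give the former weight $w_x=7/2160$ and the latter weight $w_x=1/144$. Then
$$
\sum_{x\in S}w_x=\frac79+\frac29=1
\qquad\text{and}\qquad
\sum_{x\in S}w_x\,xx^t=\frac29I.
$$
For $T\in\mathcal T$, the weighted arithmetic-geometric mean inequality gives
$$
\sum_{x\in S}e^{-\langle Tx,x\rangle}
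\ge\prod_{x\in S}\Bigl(\frac{e^{-\langle Tx,x\rangle}}{w_x}\Bigr)^{w_x}
=\Bigl(\frac{2160}7\Bigr)^{7/9}144^{2/9}
=144\Bigl(\frac{15}7\Bigr)^{7/9}.
$$
Equality holds for $T=\operatorname{diag}(a,\dots,a,-8a)$ with $e^{9a}=15/7$. Now apply Proposition 3.2. ∎

*Proof of Theorem 1.1.* For large $\alpha$, use $P_n(t)$ with $t$ as in Theorem 3.4. For small $\alpha$, use $P_n(1/t)$. By (2.1) and Proposition 2.3,
$$
L_n(\alpha)-E_\alpha(P_n(1/t))=\alpha^{-n/2}\bigl(L_n(1/\alpha)-E_{1/\alpha}(P_n(t))\bigr)>0. \qquad\blacksquare
$$

## 4. Three dimensions

Let $\lambda=2^{1/6}$ be the minimal distance in fcc. By a *layered packing* we mean a set that, after an isometry, has the form
$$
\bigcup_{j\in\mathbb Z}(H+s_j)\times\{jh\}.
$$
Here $H\subset\mathbb R^2$ is the hexagonal lattice with minimal distance $\lambda$, each $s_j$ lies in $\mathbb R^2$, and $h=\sqrt{2/3}\,\lambda$. The covolume of $H$ is $1/h$.

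It is convenient to work with stationary point processes of intensity 1, in which we allow repeated points. Fix a continuous, compactly supported function $\varphi\ge0$ with integral 1. For such a process $X$, define
$$
\Theta_\alpha(X)=\mathbb E\sum_{x,y\in X}\varphi(x)e^{-\pi\alpha|x-y|^2}.
$$
By stationarity, we get the same value if $\varphi$ is replaced by any nonnegative function of integral 1. The terms that pair a point with itself contribute exactly 1. The following two facts are proved in Appendix A.

**Lemma 4.1.** *If $C$ has density $1$ and finite energy for some $\alpha$, then there is a stationary process $X$ of intensity $1$ such that $\Theta_\alpha(X)\le1+E_\alpha(C)$ for every $\alpha>0$.*

**Lemma 4.2.** *A stationary process of intensity $1$ in $\mathbb R^3$ whose points are at distance at least $\lambda$ from one another is almost surely a layered packing.*

The spacing between the layers forces a definite amount of energy, however they are stacked.

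**Proposition 4.3.** *If a stationary process $X$ is almost surely a layered packing, then*
$$
\Theta_\alpha(X)\ge\alpha^{-3/2}\bigl(1+2e^{-\pi/(\alpha h^2)}\bigr).
$$

*Proof.* Fix $\alpha$ and a layered packing. For $x$ in layer $j$, Poisson summation in each layer shows that $\sum_ye^{-\pi\alpha|x-y|^2}$ equals
$$
\vartheta_j=\frac h\alpha\sum_{m\in H^*}e^{-\pi|m|^2/\alpha}\sum_{k\in\mathbb Z}e^{-\pi\alpha h^2(j-k)^2}e^{2\pi i\langle m,s_j-s_k\rangle}.
$$
Sum this over an interval of $J$ consecutive values of $j$. Restricting $k$ to the same interval changes the total by $O_\alpha(1)$. After that restriction, the sum over $j$ and $k$ is nonnegative for every $m$, because the Gaussian is positive definite. Keeping only $m=0$, we find that the average of $\vartheta_j$ over the interval is at least $A-O_\alpha(1/J)$, where
$$
A=\frac h\alpha\sum_{k\in\mathbb Z}e^{-\pi\alpha h^2k^2}
=\alpha^{-3/2}\sum_{k\in\mathbb Z}e^{-\pi k^2/(\alpha h^2)}.
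$$

Now divide the layers meeting $B_R$ into intervals of $J$ layers. Any two layers in one interval contain the same number of points of $B_R$, up to $O(JR)$. Since $\vartheta_j=O_\alpha(1)$, it follows that
$$
\frac1{\operatorname{vol}B_R}\sum_{x\in X\cap B_R}\ \sum_{y\in X}e^{-\pi\alpha|x-y|^2}\ge A-O_\alpha(1/J+J/R),
$$
uniformly over all layered packings. Take expectations, let $R\to\infty$, and then let $J\to\infty$. ∎

*Proof of Theorem 1.2.* Choose $X$ as in Lemma 4.1. Suppose that with positive probability it contains two points, possibly coincident, at distance less than $\lambda$. Then there are $d<\lambda$ and $b>0$ such that
$$
\Theta_\alpha(X)-1\ge be^{-\pi\alpha d^2}\qquad\text{for all }\alpha.
$$
On the other hand, for arbitrarily large $\alpha$ we have
$$
\Theta_\alpha(X)-1\le E_\alpha(\mathrm{fcc})=(12+o(1))e^{-\pi\alpha\lambda^2},
$$
which is a contradiction. Thus Lemma 4.2 and Proposition 4.3 apply, and
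$$
1+E_\alpha(C)\ge\alpha^{-3/2}\bigl(1+2e^{-\pi/(\alpha h^2)}\bigr)\qquad\text{for all }\alpha.
$$
Because bcc is dual to fcc,
$$
1+E_\alpha(\mathrm{bcc})=\alpha^{-3/2}\bigl(1+(12+o(1))e^{-\pi\lambda^2/\alpha}\bigr)\qquad\text{as }\alpha\to0.
$$
Finally, $1/h^2=3\cdot2^{-4/3}<2^{1/3}=\lambda^2$, since $27<32$. Hence $E_\alpha(C)>E_\alpha(\mathrm{bcc})$ for all $\alpha$ below a threshold that does not depend on $C$. ∎

## Appendix A. Technicalities about density

*Proof of Lemma 4.1.* Let $X_R=(C\cap B_R)-u$, where $u$ is uniformly distributed in $B_R$, and let $Q$ be a fixed cube. Because $C$ has density 1, we have $\mathbb E|X_R\cap Q|\to\operatorname{vol}Q$. Finiteness of one Gaussian energy bounds $\mathbb E|X_R\cap Q|^2$ as $R\to\infty$, since a Gaussian is bounded below on $Q-Q$.

The local point counts are therefore tight and uniformly integrable. Some subsequence of the $X_R$ converges in distribution, in the vague topology on counting measures, to a process $X$ of intensity 1. It is stationary, because a fixed translation changes the law of $u$ by $o(1)$ in total variation.

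For every $\alpha$, integrating over $u$ gives
$$
\mathbb E\sum_{x,y\in X_R}\varphi(x)e^{-\pi\alpha|x-y|^2}
\le\frac1{\operatorname{vol}B_R}\sum_{x,y\in C\cap B_R}e^{-\pi\alpha|x-y|^2}.
$$
The sum on the left is a nonnegative, lower semicontinuous function of the counting measure. Passing to the limit proves the lemma. ∎

For Lemma 4.2 we need Hales's theorem together with its equality case. We rescale so that the balls have radius 1. A packing is *saturated* if no ball can be added to it, and $\Omega(v)$ denotes the Voronoi cell of a center $v$.

**Theorem A.1** (Hales, with Ferguson [H1, §1]). *There is a measurable, translation-invariant way to assign a number $\varepsilon(v,X)\ge0$ to each center $v$ of each saturated packing $X$ of unit balls, so that for an absolute constant $C_0$ and all $R\ge1$,*
$$
\sum_{v\in X\cap B_R}\bigl(\sqrt{32}+\varepsilon(v,X)\bigr)\le\sum_{v\in X\cap B_R}\operatorname{vol}\Omega(v)+C_0R^2.
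$$
*Furthermore, if $\varepsilon(v,X)=0$, then the ball at $v$ touches twelve others in the face-centered cubic or hexagonal close-packed pattern.*

In the notation of [H1], $\varepsilon$ is a positive multiple of the amount by which the score at $v$ falls short of its maximum $8\,\mathrm{pt}$. The inequality expresses the negligibility of the correction term. We also use the fact that a packing in which every ball has one of these two patterns is a stack of hexagonal layers [H2, §1.3].

*Proof of Lemma 4.2.* After rescaling, $X$ is a packing of unit balls with intensity $1/\sqrt{32}$. In a saturated packing, $\Omega(v)$ lies within distance 2 of $v$. Theorem A.1 therefore shows that every saturated packing $Y$ satisfies
$$
\sqrt{32}\,|Y\cap B_R|+\sum_{v\in Y\cap B_R}\varepsilon(v,Y)\le\operatorname{vol}B_R+O(R^2). \tag{A.1}
$$
Every packing extends to a saturated one, so no packing has more than $\operatorname{vol}B_R/\sqrt{32}+O(R^2)$ centers in $B_R$.

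We claim that $X$ is almost surely saturated. If not, then with some probability $p>0$ there is room for a new center in $[0,1]^3$. Add one center in each translate of this cube by $4\mathbb Z^3$ that has room for one. The new balls do not overlap, and the expected number of centers in $B_R$ increases by $(p/64+o(1))\operatorname{vol}B_R$. That contradicts the preceding bound.

We can now take expectations in (A.1) with $Y=X$, to obtain
$$
\mathbb E\sum_{v\in X\cap B_R}\varepsilon(v,X)=O(R^2).
$$
By stationarity the left side is a constant times $R^3$, so it vanishes. Thus, almost surely $\varepsilon(v,X)=0$ for every $v$, and $X$ is layered. ∎
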